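\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nb}{Note}
\newtheorem*{keywords}{Key Words}
\newtheorem*{subjclass}{2020 AMS Classification}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathfrak{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\title{\bfseries Sharp convergence rates for mass-conserving Allen--Cahn schemes on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

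\begin{document}
\maketitle

\begin{abstract}
Allen--Cahn flow and the Merriman--Bence--Osher (MBO) scheme are widely used to classify the vertices of a graph. Budd and Van Gennip (2020) connected the mass-conserving versions of these processes through a semi-discrete scheme. They proved that, for two classes on a fixed graph, this scheme converges to the flow as its time step $\tau$ tends to zero. Their proof gives no rate.

In this paper we find the optimal rate. Let $\varepsilon$ be the Allen--Cahn parameter and $\Delta$ the graph Laplacian, and put $\lambda=\tau/\varepsilon$. For any number of classes, the worst normalised $L^2$ error up to time $\varepsilon$, over all initial states and all graphs with $\varepsilon\|\Delta\|\le L$, equals $\min\{\lambda\sqrt{1+L},\sqrt\lambda\}$ up to absolute constants. So the scheme has order one on each graph, and order exactly one half uniformly over graphs. For two classes we also find the graph-uniform rate in every $L^p$: it is $\lambda^{1/p}$ for $1<p\le\infty$ and $\lambda\log(1/\lambda)$ for $p=1$. The loss of order is caused by mass conservation. Without that constraint the error is $\bigO(\lambda)$ in the maximum norm, uniformly in the graph and in the number of classes.
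\end{abstract}

\begin{keywords}\emph{Allen--Cahn equation, threshold dynamics, graph dynamics, mass constrained motion, error estimates, order reduction.}\end{keywords}
\begin{subjclass}\emph{34A60, 35R02, 65M15, 47J35, 05C99}\end{subjclass}

\section{Introduction}
In this paper, we study how fast the semi-discrete scheme of Budd and Van Gennip \cite{BvG} converges to mass-conserving Allen--Cahn (AC) flow on a graph. The scheme has a time step $\tau$ and the flow has a parameter $\varepsilon$. When $\lambda:=\tau/\varepsilon$ equals one, the scheme is the mass-conserving Merriman--Bence--Osher (MBO) scheme. When $\lambda\downarrow0$, it converges to the flow, by \cite[Theorem 5.6]{BvG}. That theorem concerns two classes on a fixed graph, and is proved by compactness.

The graphs in applications are large, so one would like an error bound which does not depend on the graph. The natural hope for an Euler scheme is a bound of order $\lambda$. We show that this holds without mass conservation and fails with it, and we find the correct replacement.

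\subsection{Contributions of this work}
The results of this paper are as follows. Norms are normalised so that $\one$ has norm one, and no assumption is made on the initial state.
\begin{itemize}
\item For any graph, any number of classes, and any obstacle potential with a (normalised) Lipschitz gradient, the $L^2$ error at time $n\tau=T\varepsilon$ is at most
\[34(1+T)e^T\sqrt{\lambda\left(\lambda+1-e^{-\tau\|\Delta\|}\right)}\]
(Theorem \ref{L2thm}). This covers the multi-class schemes proposed in \cite[\S6]{BvG}. On a fixed graph the obstacle terms converge strongly (Corollary \ref{strongcor}).
\item For two classes the $L^p$ error is $\bigO(\lambda^{1/p})$ for $1<p<\infty$, and the $L^1$ error is $\bigO(\lambda\log(1/\lambda))$, uniformly over graphs (Theorem \ref{Lpthm}).
\item Without mass conservation, the error is at most $2e^T\lambda$ at every vertex and in every class (Theorem \ref{freethm}).
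\item For fixed $T\geq1$ all of these bounds are attained up to constants, including the dependence on $\|\Delta\|$ and the logarithm (Theorem \ref{mainthm}). In particular the mass-conserving scheme does not converge uniformly over graphs in the maximum norm.
\end{itemize}
The last three items concern the quadratic obstacle potential, which is the one linked to the MBO scheme.

\subsection{Background}
Graph AC flow and the graph MBO scheme were introduced as classification methods in \cite{BF} and \cite{MKB} respectively, and we use the framework for them set out in \cite{vGGOB}. The semi-discrete scheme is due to Budd and Van Gennip \cite{BvG0}. It was extended to the mass-conserving flow of Rubinstein and Sternberg \cite{RS} in \cite{BvG}, and to fidelity forcing in \cite{BvGL}. These papers prove convergence without a rate. (The $\bigO(\tau)$ remainder in \cite[Proposition 5.2]{BvG} compares an iterate with a sum containing the discrete obstacle terms, and not with the flow.) See also the thesis \cite{Thesis} for this theory and its multi-class version. Mass-constrained multi-class MBO schemes are studied in \cite{JME,KL}. We claim no novelty for the multi-class link with the MBO scheme or for convergence as such, but we know of no earlier rate for the mass-conserving scheme.

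The scheme alternates diffusion with a projection, so it is related to the nonlinear Trotter formula \cite{KM} and to the truncation method for scalar parabolic obstacle problems. An error estimate for the latter was proved by Berger and Falk \cite{BergerFalk}. For the \emph{fully} implicit Euler scheme for a convex gradient flow, optimal estimates are due to Rulla \cite{Rulla} and to Nochetto, Savar\'e and Verdi \cite{NSV}. There, first order convergence comes with a constant involving the initial velocity, which in our setting can be as large as $\|\Delta\|$.

We borrow three ideas. From \cite{Rulla,NSV} we take the use of a telescoping sum to control the defect in monotonicity. From Br\'ezis \cite{Brezis} we take the observation that the obstacle term is bounded when diffusion preserves the constraint set. From the work of Dupuis and Ishii \cite{DI} on the Skorokhod problem we take the idea of measuring errors by a convex function which ignores small violations of the constraint.

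\subsection{Paper outline}
In section \ref{gwork} we fix notation and define the flow and the scheme. In section \ref{L2sec} we prove the $L^2$ estimate. In section \ref{Lpsec} we prove the estimates in other norms, by comparing the scheme with itself at a smaller time step. In section \ref{optsec} we construct graphs on which the estimates are attained, and collect the sharp rates in Theorem \ref{mainthm}.

\section{Groundwork}\label{gwork}
As in \cite{BvG}, a \emph{graph} is finite, simple, connected and undirected, with vertex set $V$, weights $\omega_{ij}$ and degrees $d_i=\sum_j\omega_{ij}$. For a fixed $r\in[0,1]$ its Laplacian is $(\Delta u)_i=d_i^{-r}\sum_j\omega_{ij}(u_i-u_j)$. \textbf{We measure time in units of $\varepsilon$.} The generator of diffusion is then $A:=\varepsilon\Delta$ and the time step is $\lambda=\tau/\varepsilon$. It is convenient to allow slightly more general $A$.

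\begin{mydef}
A \emph{network} is a finite set $V$ with masses $\mathsf m_i>0$ and conductances $c_{ij}=c_{ji}\ge0$. Its generator and its probability weights are
\[(Au)_i:=\mathsf m_i^{-1}\sum_{j}c_{ij}(u_i-u_j),\qquad \mu_i:=\mathsf m_i\Big/\sum_j\mathsf m_j.\]
A graph with parameter $\varepsilon$ is the network with $\mathsf m_i=d_i^r$ and $c_{ij}=\varepsilon\omega_{ij}$.
\end{mydef}

For $U:V\to\mathbb R^K$ we write $\overline U:=\sum_i\mu_iU_i$ and $\|U\|_p:=(\sum_i\mu_i|U_i|^p)^{1/p}$, where $|\cdot|$ is the Euclidean norm and $\|U\|_\infty:=\max_i|U_i|$. We write $\|\cdot\|$ for $\|\cdot\|_2$ and for the associated operator norm, and $\ip{\cdot,\cdot}$ for the inner product. The operator $A$ acts on each of the $K$ components. It is self-adjoint and positive semi-definite, with $\|A\|\le2\max_iA_{ii}$. For $t\ge0$ the matrix $e^{-tA}$ is stochastic, preserves averages, contracts every $\|\cdot\|_p$, and has $(e^{-tA})_{ii}\ge1-tA_{ii}$.

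Let $K\ge2$ be the number of classes, let $\Sigma:=\{x\in[0,\infty)^K\mid\sum_kx_k=1\}$, and let $\V_\Sigma$ be the set of maps $V\to\Sigma$. Given $U_0\in\V_\Sigma$, the feasible set is
\[X:=\{U\in\V_\Sigma\mid\overline U=\overline{U_0}\}\]
in the \emph{mass-conserving} case, and $X:=\V_\Sigma$ in the \emph{unconstrained} case. In both cases $X$ is compact and convex, $\|U\|\le1$ on $X$, and $e^{-tA}X\subseteq X$. Let $P_X$ be the metric projection onto $X$. The normal cone at $U\in X$ is
\[N_X(U):=\{\Xi\mid\ip{\Xi,Y-U}\le0\text{ for all }Y\in X\}.\]
Since $X$ is polyhedral, this cone consists of the matrices
\be\label{normal}
\Xi_{ik}=-\beta_{ik}+a_i+b_k,\qquad\text{where }\beta_{ik}\ge0\text{ and }\beta_{ik}U_{ik}=0,
\ee
with $a$ and $b$ arbitrary, except that $b=0$ in the unconstrained case.

Let $f:\Sigma\to\mathbb R^K$ be $1$-Lipschitz with $|f|\le1$. We apply $f$ vertexwise, and think of it as minus the gradient of the smooth part of the potential. The \emph{quadratic potential} $\frac12(1-|x|^2)$ gives $f(x)=x$.

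\begin{mydef}[AC flow and semi-discrete scheme]
The \emph{AC flow} is the locally Lipschitz $U:[0,\infty)\to X$ with $U(0)=U_0$ such that, for a.e.\ $t$,
\be\label{flow}
\frac{dU}{dt}+AU=G,\qquad G:=f(U)-\Xi,\qquad\Xi(t)\in N_X(U(t)).
\ee
For $0<\lambda\le1$, the \emph{semi-discrete scheme} is
\be\label{scheme}
U_{n+1}=e^{-\lambda A}U_n+\lambda G_{n+1},\qquad G_{n}:=f(U_{n})-\Xi_{n},\qquad\Xi_{n}\in N_X(U_{n}).
\ee
\end{mydef}

The flow exists and is unique. Indeed $\mathcal A:=N_X+A+I-f\circ P_X$ is maximal monotone with domain $X$, and for maximal monotone $\mathcal A$ the problem $U'+\mathcal AU-U\ni0$ has a unique locally Lipschitz solution from each point of the domain \cite[Lemma 2.4 and Theorem 3.17]{Brezis}. The scheme says that $U_{n+1}$ is a fixed point of $Y\mapsto P_X(e^{-\lambda A}U_n+\lambda f(Y))$, so it has a solution, which is unique if $\lambda<1$. For the quadratic potential and $\lambda<1$,
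\be\label{proj}
U_{n+1}=P_X\left((1-\lambda)^{-1}e^{-\lambda A}U_n\right).
\ee
For that potential and $\lambda=1$, \eqref{scheme} says that $U_{n+1}$ maximises $\ip{\cdot,e^{-\tau\Delta}U_n}$ over $X$, which is the MBO step.

In the mass-conserving case with $K=2$ and $f(x)=x$, we write $U=(u,\one-u)$. Let $\mathcal B(u)$ be the cone of $\beta:V\to\mathbb R$ such that $\beta_i\le0$ when $u_i>0$ and $\beta_i\ge0$ when $u_i<1$. By \eqref{normal}, the flow and the scheme become
\begin{align}
\frac{du}{dt}+Au&=u-\nu\one+\beta,&\beta&\in\mathcal B(u),\label{flow2}\\
(1-\lambda)u_{n+1}&=e^{-\lambda A}u_n-\lambda\nu_{n+1}\one+\lambda\beta_{n+1},&\beta_{n+1}&\in\mathcal B(u_{n+1}),\label{scheme2}
\end{align}
where $u$ takes values in $[0,1]$ and $\nu=\bar u+\bar\beta$ is the scalar that conserves mass. These are Definitions 3.5 and 4.1 of \cite{BvG}. Errors in $U$ are $\sqrt2$ times errors in $u$.

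\begin{nb}
Eliminating $a$ and $b$ from \eqref{normal}, with $f_k(x)=\prod_{l\ne k}(1-x_l)$, gives the multi-class flows and schemes of \emph{\cite[Definitions 6.3 and 6.4]{BvG}}. Dividing both $f$ and $\varepsilon$ by $K$ leaves these unchanged and achieves our normalisation of $f$.
\end{nb}

\section{Convergence in $L^2$}\label{L2sec}
Throughout this section $X$ is either feasible set, and
\[S:=e^{-\lambda A},\qquad B:=I-S,\qquad\kappa:=\|B\|=1-e^{-\tau\|\Delta\|}\le\min\{1,\lambda\|A\|\},\]
where on a general network $\tau\|\Delta\|$ means $\lambda\|A\|$. The eigenvalues $b$ of $B$ lie in $[0,\kappa]$ and so satisfy $b^2\le\kappa(1-(1-b)^2)$. Hence
\be\label{diss}
\|BY\|^2\le\kappa\left(\|Y\|^2-\|SY\|^2\right)\qquad\text{for all }Y.
\ee

\subsection{Controls on the iterates}
We first bound the obstacle terms.

\begin{lem}[{Cf.\ \cite[Lemma 5.1]{BvG}}]\label{forcelem}
For a.e.\ $t$ we have $\ip{\Xi,dU/dt}=0$ and $\|G\|^2+\|\Xi\|^2\le1$. For all $n\ge1$ we have $\|G_n\|^2+\|\Xi_n\|^2\le1$.
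\end{lem}
\begin{proof}
The function $s\mapsto\ip{\Xi(t),U(s)}$ is maximal at $s=t$, which gives the first claim. Since $e^{-sA}U\in X$ we have $\ip{\Xi,e^{-sA}U-U}\le0$ for $s>0$, and so $\ip{\Xi,AU}\ge0$. Thus $\ip{\Xi,G}\ge0$. Likewise $\lambda\ip{\Xi_n,G_n}=\ip{\Xi_n,U_n-SU_{n-1}}\ge0$. In both cases the sum of the two vectors is a value of $f$, which has norm at most one.
\end{proof}

The increments of the scheme are
\be\label{Dn}
D_n:=U_{n+1}-U_n=-BU_n+\lambda G_{n+1}.
\ee

\begin{lem}\label{sumlem}
Let $T=N\lambda$. Then, with all sums over $0\le n<N$,
\begin{align}
\sum\|BU_n\|^2&\le\kappa(1+2T),\label{sum1}\\
\sum\|B^2U_n\|&\le4\kappa(1+T),\label{sum2}\\
\sum\ip{\Xi_{n+1},D_n}&\le6(1+T)(\kappa+\lambda).\label{sum3}
\end{align}
\end{lem}
\begin{proof}
The vectors $U_{n+1}$ and $SU_n$ lie in the unit ball and are at most $\lambda$ apart, so $\|U_{n+1}\|^2-\|SU_n\|^2\le2\lambda$. Summing \eqref{diss} with $Y=U_n$ gives \eqref{sum1}.

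Next, $\|B^2S^j\|\le\max_{0\le b\le\kappa}b^2(1-b)^j\le\min\{\kappa^2,4/(j+2)^2\}$. Hence
\[\sum_{j\ge0}\|B^2S^j\|\le\int_0^\infty\min\{\kappa^2,4/x^2\}\,dx=4\kappa.\]
Since $U_n=S^nU_0+\lambda\sum_{k=1}^nS^{n-k}G_k$, this and Lemma \ref{forcelem} give \eqref{sum2}.

Finally, $\ip{\Xi_{n+1},D_{n+1}}\le0$ because $U_{n+2}\in X$, and by \eqref{Dn}
\[D_n-D_{n+1}=BD_n-\lambda\big(f(U_{n+2})-f(U_{n+1})\big)+\lambda(\Xi_{n+2}-\Xi_{n+1}).\]
Taking the inner product with $\Xi_{n+1}$, we get
\[\ip{\Xi_{n+1},D_n}\le\|BD_n\|+\lambda\|D_{n+1}\|+\tfrac\lambda2\left(\|\Xi_{n+2}\|^2-\|\Xi_{n+1}\|^2\right).\]
Here $\|BD_n\|\le\|B^2U_n\|+\lambda\kappa$ and $\|D_{n+1}\|\le\kappa+\lambda$, and the last term telescopes. So the sum is at most $4\kappa(1+T)+T\kappa+T(\kappa+\lambda)+\lambda/2$, which gives \eqref{sum3}.
\end{proof}

\subsection{The error estimate}
\begin{thm}[{Cf.\ \cite[Theorem 5.6]{BvG}}]\label{L2thm}
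On any network, for any $K\ge2$, $U_0\in\V_\Sigma$, $0<\lambda\le1$ and $T=N\lambda$, the solutions of \eqref{flow} and \eqref{scheme} satisfy
\[\|U_N-U(T)\|\le34(1+T)e^T\sqrt{\lambda(\lambda+\kappa)}.\]
\end{thm}
\begin{proof}
Let $E_n:=U(n\lambda)-U_n$ and fix $n<N$. For $s=\theta\lambda$ with $\theta\in[0,1]$, define
\begin{align*}
W(s)&:=U_n+\theta D_n\in X,&Z(s)&:=U(n\lambda+s)-W(s),\\
\Phi(s)&:=G(n\lambda+s)-G_{n+1},&Y(s)&:=SE_n+\int_0^s\Phi(\sigma)\,d\sigma.
\end{align*}
Then $\|\Phi\|\le2$ by Lemma \ref{forcelem}. By Duhamel's formula and \eqref{Dn},
\be\label{Zform}
Z(s)=e^{-sA}E_n+(e^{-sA}-I+\theta B)U_n+\int_0^se^{-(s-\sigma)A}G(n\lambda+\sigma)\,d\sigma-sG_{n+1}.
\ee
Note that $e^{-sA}=(I-B)^\theta$, and that for $b\in[0,1)$
\[1-b\le(1-b)^\theta\le1,\qquad0\le1-\theta b-(1-b)^\theta\le b^2.\]
The second pair of inequalities holds because the middle expression is a power series in $b$, starting at $b^2$, whose coefficients are non-negative with sum at most one. Applying these to \eqref{Zform} gives
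\begin{align}
\|Z(s)-Y(s)\|&\le\rho_n:=\|BE_n\|+\|B^2U_n\|+\lambda\kappa,\label{ZY}\\
\|Z(s)\|&\le\|E_n\|+q_n,\qquad\text{where }q_n:=\|BU_n\|+2\lambda.\label{Zbound}
\end{align}

We now estimate one step. We have $E_{n+1}-Y(\lambda)=\int_0^\lambda(e^{-(\lambda-\sigma)A}-I)G(n\lambda+\sigma)\,d\sigma$ and $\|E_{n+1}-SE_n\|\le2\lambda$. Therefore
\be\label{stepa}
\tfrac12\|E_{n+1}\|^2-\tfrac12\|Y(\lambda)\|^2\le\ip{E_{n+1}-Y(\lambda),E_{n+1}}\le\lambda\|BE_{n+1}\|\le2\lambda\rho_n.
\ee
Also, by \eqref{ZY},
\be\label{stepb}
\tfrac12\|Y(\lambda)\|^2-\tfrac12\|SE_n\|^2=\int_0^\lambda\ip{\Phi,Y}\,ds\le\int_0^\lambda\ip{\Phi,Z}\,ds+2\lambda\rho_n.
\ee
Evaluate $U$ and $\Xi$ at time $n\lambda+s$. Since $W$, $U$ and $U_n$ lie in $X$, we have $\ip{\Xi,Z}\ge0$ and
\[\ip{\Xi_{n+1},Z}=\ip{\Xi_{n+1},U-U_{n+1}}+(1-\theta)\ip{\Xi_{n+1},D_n}\le\ip{\Xi_{n+1},D_n}.\]
Moreover $\|f(U)-f(U_{n+1})\|\le\|Z\|+\|D_n\|\le\|Z\|+q_n$. Put $\alpha:=1/(1+T)$. By \eqref{Zbound} and Young's inequality,
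\begin{align*}
\ip{\Phi,Z}&\le(\|E_n\|+2q_n)(\|E_n\|+q_n)+\ip{\Xi_{n+1},D_n}\\
&\le(1+\alpha)\|E_n\|^2+5(1+T)q_n^2+\ip{\Xi_{n+1},D_n}.
\end{align*}
Insert this into \eqref{stepb}, add \eqref{stepa}, and multiply by two. By \eqref{diss}, the resulting term $8\lambda\|BE_n\|$ is at most $\|E_n\|^2-\|SE_n\|^2+16\lambda^2\kappa$. We arrive at
\begin{align*}
\|E_{n+1}\|^2&\le\big(1+2\lambda(1+\alpha)\big)\|E_n\|^2+\lambda g_n,\\
g_n&:=24\lambda\kappa+8\|B^2U_n\|+10(1+T)q_n^2+2\ip{\Xi_{n+1},D_n}\ge0.
\end{align*}
By \eqref{sum1}, $\sum_{n<N}q_n^2\le8(1+T)(\kappa+\lambda)$. So Lemma \ref{sumlem} gives $\sum_{n<N}g_n\le148(1+T)^2(\kappa+\lambda)$. As $E_0=0$, iterating yields
\[\|E_N\|^2\le148\,e^{2T+2}(1+T)^2\lambda(\kappa+\lambda),\]
and $e\sqrt{148}<34$.
\end{proof}

\subsection{Consequences of Theorem \ref{L2thm}}
Since $\kappa\le\lambda\|A\|$, the error is $\bigO(\tau)$ on each fixed graph. Since $\kappa\le1$, it is $\bigO(\sqrt\lambda)$ uniformly over all graphs. We can also strengthen the weak convergence of the obstacle terms proved in \cite{BvG}.

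\begin{cor}\label{strongcor}
Fix a network, $U_0$ and $T>0$, and let $\Xi^\lambda(t):=\Xi_{\lceil t/\lambda\rceil}$. Then $\Xi^\lambda\to\Xi$ strongly in $L^2(0,T)$ as $\lambda\downarrow0$. In particular, in \eqref{flow2} and \eqref{scheme2} the terms $\beta-\bar\beta\one$ converge strongly.
\end{cor}
\begin{proof}
On $((n-1)\lambda,n\lambda]$ let $F^\lambda:=f(U_n)-\lambda^{-1}BU_{n-1}$. By Theorem \ref{L2thm}, $F^\lambda\to F:=f(U)-AU$ uniformly on $(0,T]$. By \eqref{Dn}, $\int_0^{n\lambda}(F^\lambda-\Xi^\lambda)\,dt=U_n-U_0$, and so $\int_0^t\Xi^\lambda\to\int_0^t\Xi$ for each $t$. As the $\Xi^\lambda$ are uniformly bounded, they converge weakly to $\Xi$. Next, $\ip{\Xi_n,D_{n-1}}\ge0$ gives $\|\Xi^\lambda\|^2\le\ip{\Xi^\lambda,F^\lambda}$, while Lemma \ref{forcelem} gives $\|\Xi\|^2=\ip{\Xi,F}$. Hence $\limsup\int_0^T\|\Xi^\lambda\|^2\le\int_0^T\|\Xi\|^2$, and the convergence is strong.
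\end{proof}

\section{Convergence in other norms}\label{Lpsec}
From now on $f(x)=x$ and $\lambda<1$. We treat two settings together: the unconstrained case with any $K$, and the mass-conserving case with $K=2$. In the second we write $U$ for the scalar $u$.

\subsection{Comparing two time steps}\label{compsec}
Let $c:=(1/K,\dots,1/K)$ in the first setting and $c:=\overline{u_0}$ in the second. Let $h:=\lambda/m$ for an integer $m\geq 1$, and let $U^h_j$ be the iterates with time step $h$. For $j\ge0$ and $n:=\lfloor j/m\rfloor$, define
\begin{gather*}
\tilde U_j:=e^{-(j-nm)hA}U_n\in X,\qquad\rho_j:=(1-h)^j,\qquad\sigma_j:=(1-\lambda)^n,\\
e_j:=\rho_j(U^h_j-c)-\sigma_j(\tilde U_j-c).
\end{gather*}
We have $(1-\lambda)^{n+1}\le\rho_j\le e^{-n\lambda}$ and $e^{-n\lambda}-(1-\lambda)^n\le ne^{-(n-1)\lambda}\lambda^2/2\le\lambda$. Therefore
\be\label{rhosigma}
|\rho_j-\sigma_j|\le\lambda.
\ee
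The factors $\rho_j$ and $\sigma_j$ remove the reaction term. Indeed, by \eqref{normal} or \eqref{scheme2} the scheme reads $(1-\lambda)(U_{n+1}-c)=e^{-\lambda A}(U_n-c)+\lambda\Pi\beta_{n+1}$. Here $\Pi$ subtracts the mean over the classes in the first setting, and $\Pi\beta=\beta-\bar\beta\one$ in the second. Hence $e_0=0$ and
\be\label{erec}
e_{j+1}=e^{-hA}e_j+\Pi\eta,\qquad\eta=\beta'-\beta'',
\ee
where $\beta'$ and $\beta''$ obey the sign conditions for $U^h_{j+1}$ and $\tilde U_{j+1}$ respectively. (We take $\beta''=0$ unless $m$ divides $j+1$.)

Let $T=N\lambda$. By Theorem \ref{L2thm}, $U^h_{Nm}\to U(T)$ as $m\to\infty$. So $e_{Nm}$ converges to some $e_*$, and
\be\label{undo}
U(T)-U_N=e^Te_*+\big(e^T(1-\lambda)^N-1\big)(U_N-c).
\ee
Every entry of the last term is at most $e^T\lambda$ in modulus. It therefore suffices to bound $e_j$ independently of $m$.

\subsection{The unconstrained case}
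\begin{thm}\label{freethm}
In the unconstrained case, on any network and for any $K\ge2$,
\[\max_{i,k}\big|(U_N)_{ik}-U_{ik}(T)\big|\le2e^T\lambda,\qquad T=N\lambda.\]
\end{thm}
\begin{proof}
Each row of $e_j$ sums to zero. So by \eqref{undo} it suffices to show that each row has oscillation (largest entry minus smallest entry) at most $\lambda$. Suppose this holds for $e_j$. Then it holds for $z:=e^{-hA}e_j$, whose rows are convex combinations of the rows of $e_j$.

Suppose row $i$ of $e:=e_{j+1}$ has oscillation greater than $\lambda$, with largest entry $e_{ik}$ and smallest entry $e_{il}$. As the row sums to zero, $e_{ik}>\lambda/K$ and $e_{il}<-\lambda/K$. By \eqref{rhosigma} this forces $(U^h_{j+1})_{ik}>0$ and $(\tilde U_{j+1})_{il}>0$. Thus $\eta_{ik}\le0\le\eta_{il}$. Then \eqref{erec} gives $e_{ik}-e_{il}\le z_{ik}-z_{il}\le\lambda$, a contradiction.
\end{proof}

\subsection{The mass-conserving case with two classes}
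Here $\overline{e_j}=0$ and $\|e_j\|_\infty\le1$. If $(e_{j+1})_i>\lambda$, then \eqref{rhosigma} forces $(u^h_{j+1})_i>0$ and $(\tilde u_{j+1})_i<1$, and symmetrically if $(e_{j+1})_i<-\lambda$. So in \eqref{erec}
\be\label{sign}
\eta_i\,(e_{j+1})_i\le0\qquad\text{whenever }|(e_{j+1})_i|>\lambda.
\ee
We replace the oscillation by a family of truncated oscillations, which are also unaffected by adding a constant.

\begin{mydef}
For $\theta>0$ and $v:V\to\mathbb R$, let $a_\theta(v)$ be the unique $a\in\mathbb R$ with $\overline{(v-a)_+}=\theta$. Define $w_\theta(v):=a_\theta(v)+a_\theta(-v)$.
\end{mydef}

\begin{lem}\label{osclem}
For all $j\ge0$ and all integers $k\ge1$, $w_{k\lambda}(e_j)\le\omega_k:=2\lambda+2^{2-k}$.
\end{lem}
\begin{proof}
We use induction on $j$, and for each $j$ induction on $k$. The case $j=0$ is clear, and the case $k=1$ follows from $\|e_j\|_\infty\le1$. Let $k\ge2$, $\theta:=k\lambda$, $e:=e_{j+1}$ and $z:=e^{-hA}e_j$. Put $a:=a_\theta(e)$ and $b:=a_\theta(-e)$.

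First suppose $a,b\ge\lambda$. By \eqref{erec} and \eqref{sign}, $(e-a)_+\le(z-\bar\eta-a)_+$ vertexwise. Hence $a+\bar\eta\le a_\theta(z)$, and $a_\theta(z)\le a_\theta(e_j)$ by Jensen's inequality. Likewise $b-\bar\eta\le a_\theta(-e_j)$. Adding these, $w_\theta(e)\le w_\theta(e_j)\le\omega_k$.

Otherwise, by symmetry, suppose $a<\lambda$. We may assume $b>0$, or else $w_\theta(e)<\lambda$. The function $F(s):=\overline{(-e-s)_+}$ is convex, with $F(b)=\theta$. Since $\bar e=0$, we have
\[\theta\le F(0)=\overline{e_+}\le\theta+\lambda.\]
The first inequality gives $a_{\theta-\lambda}(e)>0$. The second gives $F(2b)\ge2F(b)-F(0)\ge\theta-\lambda$, that is, $a_{\theta-\lambda}(-e)\ge2b$. Therefore $2b\le w_{\theta-\lambda}(e)\le\omega_{k-1}$, and $w_\theta(e)\le\lambda+\omega_{k-1}/2=\omega_k$.
\end{proof}

\begin{thm}\label{Lpthm}
On any network, the solutions of \eqref{flow2} and \eqref{scheme2} satisfy, for $T=N\lambda$ and $1<p<\infty$,
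\[\|u_N-u(T)\|_p\le\frac{9p}{p-1}e^T\lambda^{1/p},\qquad\|u_N-u(T)\|_1\le e^T\lambda\left(10+2\log_2\frac1\lambda\right).\]
\end{thm}
\begin{proof}
Let $e=e_j$. Since $\overline{e_+}=\overline{(-e)_+}$, the numbers $a_\theta(e)$ and $a_\theta(-e)$ are both positive or both non-positive. So Lemma \ref{osclem} gives $\overline{(|e|-\omega_k)_+}\le2k\lambda$. Put $\phi:=(|e|-2\lambda)_+\le1$. Choosing $k=\lceil2+\log_2(1/s)\rceil$, we get
\[\overline{(\phi-s)_+}\le2\lambda\big(3+\log_2(1/s)\big)\qquad\text{for }0<s\le1.\]
Taking $s=\lambda$ gives $\|e\|_1\le\lambda(9+2\log_2(1/\lambda))$. For $p>1$, with $p':=p/(p-1)$,
\[\|\phi\|_p^p=p(p-1)\int_0^1s^{p-2}\,\overline{(\phi-s)_+}\,ds\le2p\lambda\left(3+\frac1{(p-1)\log2}\right)\le6pp'\lambda.\]
As $(6p)^{1/p}\le6$, we obtain $\|e\|_p\le2\lambda+6p'\lambda^{1/p}$. Both claims now follow from \eqref{undo}.
\end{proof}

\section{Optimality of the estimates}\label{optsec}
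\subsection{From networks to graphs}
Our examples are networks. They yield graphs, for every choice of $r$, by the following lemma.

\begin{lem}\label{graphlem}
Take a network with rational masses, and let $\alpha:=\max_iA_{ii}$. Fix $U_0$, $\lambda$, $n$, $p$ and $\delta>0$. Then there are a graph, an $\varepsilon>0$ with $\varepsilon\|\Delta\|\le2\alpha+\delta$, and an initial state, for which $\|U_n-U(n\lambda)\|_p$ is within $\delta$ of its value on the network. The same holds for the largest entry of the error.
\end{lem}
\begin{proof}
Choose $n_0$ so that every $n_i:=n_0\mathsf m_i$ is an integer greater than one, and replace $i$ by a block of $n_i$ vertices. Join vertices of distinct blocks $i,j$ with weight $n_0c_{ij}/(n_in_j)$, and distinct vertices of block $i$ with weight $(\alpha-A_{ii})/(n_i-1)$. Every degree is then $\alpha$. Regard this as a network with unit masses. By \eqref{normal} and uniqueness, its flow and its iterates from the block-constant extension of $U_0$ are the block-constant extensions of the original ones. They have the same norms.

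Now add $\delta'>0$ to the weight of every pair of distinct vertices. This gives a connected regular graph, whose degree $d$ tends to $\alpha$ as $\delta'\downarrow0$. For any $r$ its weights $\mu$ are uniform. With $\varepsilon:=d^r$, the operator $\varepsilon\Delta$ has norm at most $2d$ and converges to the generator of the unit-mass network. The iterates depend continuously on the generator by \eqref{proj}. So does the flow: by monotonicity of $N_X$ and Gr\"onwall's inequality, the flows for generators $A$ and $\hat A$ differ by at most $te^t\|A-\hat A\|$ at time $t$.
\end{proof}

\subsection{A stationary state missed by the scheme}
We will use that $(1-\lambda)^{-n}\le4$ when $\lambda\le1/2$ and $n\lambda\le1$. We begin with a trivial example.

\begin{prop}\label{trivprop}
Let $\lambda\le1/2$ and $N=\lfloor1/\lambda\rfloor$. On two vertices of mass one with $A=0$ and $u_0=(5/8,3/8)$, both entries of $u_N-u(N\lambda)$ have modulus at least $\lambda/32$.
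\end{prop}
\begin{proof}
Here $u_n=\frac12\pm\frac18(1-\lambda)^{-n}$ and $u(t)=\frac12\pm\frac18e^t$. Since $(1-\lambda)^{-1}\ge e^{\lambda+\lambda^2/2}$, the difference is at least $N\lambda^2/16\geq\lambda/32$.
\end{proof}

In the next example the scheme displaces a mass of order $\lambda$ at a strongly coupled vertex. Mass conservation then moves this onto a very light vertex.

\begin{prop}\label{fourprop}
Let $\ell\ge1$ be an integer with $\lambda\ell\le1/30$, and let $N=\lfloor1/\lambda\rfloor$. There are a network with rational masses and $\max_iA_{ii}=\ell+\frac12$, and a state $u_0$, such that for all $1\le p\le\infty$
\[\|u_N-u(N\lambda)\|_p\ge\lambda\ell^{1-1/p}/504.\]
\end{prop}
\begin{proof}
Take vertices $(\sP,\sQ,\sZ,\sR)$ with masses $(1,1,1,\vartheta)$, where $\vartheta:=1/(\ell+1)$. The only non-zero conductances are $c_{\sP\sQ}=\ell$ and $c_{\sQ\sZ}=1/2$. Put $q:=1/(6\ell)$ and
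\[\nu^*:=\tfrac13+\tfrac q2,\qquad u^*:=(0,q,1,\nu^*),\qquad\beta^*:=\left(\tfrac16+\tfrac q2,0,-\tfrac16,0\right)\in\mathcal B(u^*).\]
Then $Au^*=(-\frac16,-\frac13+\frac q2,\frac12-\frac q2,0)=u^*-\nu^*\one+\beta^*$. So the flow from $u_0:=u^*$ is stationary. Moreover
\[A^2u^*=\left(\tfrac\ell6-\tfrac1{12},-\gamma,\tfrac5{12}-\tfrac q2,0\right),\qquad\gamma:=\tfrac\ell6+\tfrac13-\tfrac q2\in\left[\tfrac\ell6,\tfrac\ell2\right],\]
so that $\|A^2u^*\|_\infty=\gamma$. Let $S:=e^{-\lambda A}$ and
\[\Theta:=(S-I+\lambda A)u^*=\int_0^\lambda(\lambda-s)e^{-sA}A^2u^*\,ds.\]
For $s\le\lambda$ we have $(e^{-sA})_{\sQ\sQ}\ge3/4$, and so $(e^{-sA}A^2u^*)_\sQ\le-\gamma/2$. Therefore
\be\label{Theta}
-\Theta_\sQ\ge\lambda^2\ell/24,\qquad\|\Theta\|_\infty\le\lambda^2\ell/4,\qquad\Theta_\sR=0.
\ee

We claim that $u_n=u^*+x_nv$ for $n\le N$, where $v:=(0,-\vartheta,0,1)$ has zero mass and $x_0=0$. For this ansatz \eqref{scheme2} reads
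\be\label{ansatz}
(1-\lambda)x_{n+1}v=x_nSv+\Theta-\lambda(\nu_{n+1}-\nu^*)\one+\lambda(\beta_{n+1}-\beta^*).
\ee
Take $\beta_{n+1}=0$ at $\sQ$ and $\sR$, and let $\chi:=\vartheta(1-S_{\sQ\sQ})\in[0,\lambda]$. The equations at $\sQ$ and $\sR$ are then equivalent to
\[(1-\lambda)x_{n+1}=x_n-\lambda(\nu_{n+1}-\nu^*),\qquad\lambda(\nu_{n+1}-\nu^*)=\frac{\chi x_n+\Theta_\sQ}{1+\vartheta}.\]
We use these to define $x_{n+1}$ and $\nu_{n+1}$. By \eqref{Theta} and induction,
\[x_n+\lambda^2\ell/36\le x_{n+1}\le(x_n+\lambda^2\ell/4)/(1-\lambda).\]
So $n\lambda^2\ell/36\le x_n\le\lambda\ell\le1/30$ for $n\le N$. Hence $u^*+x_nv$ takes values in $[0,1]$, and $|\nu_{n+1}-\nu^*|\le5\lambda\ell/4$.

The equations at $\sP$ and $\sZ$ define $\beta_{n+1}$ at those vertices. There $|Sv|\le\chi\le\lambda$, so \eqref{ansatz} gives $|\beta_{n+1}-\beta^*|\le5\lambda\ell/2<1/6$. Thus $\beta_{n+1}$ has the required signs, and the claim follows by uniqueness. Finally, $x_N\ge\lambda\ell/72$ and $\mu_\sR=1/(3\ell+4)\ge1/(7\ell)$.
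\end{proof}

\subsection{The logarithm in $L^1$}
To attain the logarithm, we make the displaced mass rise and fall many times, and store each swing on a different vertex. We first record a stability property.

\begin{lem}\label{stablem}
Let $h\le1/2$ and $Nh\le1$, and let $u^h_n$ solve \eqref{scheme2} with time step $h$. Suppose that $\hat u_n:V\to[0,1]$ satisfy $\hat u_0=u_0$, $\overline{\hat u_n}=\overline{u_0}$ and
\be\label{resid}
(1-h)\hat u_{n+1}=e^{-hA}\hat u_n-h\hat\nu_{n+1}\one+h\hat\beta_{n+1}+r_n,\qquad\hat\beta_{n+1}\in\mathcal B(\hat u_{n+1}).
\ee
Then $\|\hat u_N-u^h_N\|_1\le8\sum_{n<N}\|r_n\|_1$.
\end{lem}
\begin{proof}
The difference $e_n:=\hat u_n-u_n^h$ obeys $(1-h)e_{n+1}=e^{-hA}e_n+r_n+\eta-b\one$, where $b\in\mathbb R$ and $\eta_i(e_{n+1})_i\le0$ for all $i$. If $b\ge0$, then $(1-h)(e_{n+1})_+\le(e^{-hA}e_n+r_n)_+$. If $b\le0$, the same holds for the negative parts. Each part of $e_n$ has average $\frac12\|e_n\|_1$. Hence $(1-h)\|e_{n+1}\|_1\le\|e_n\|_1+2\|r_n\|_1$, and we iterate.
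\end{proof}

\begin{prop}\label{logprop}
There are absolute constants $c,\lambda_0>0$ with the following property. For each $\lambda\le\lambda_0$ there are a network with rational masses, a state $u_0$ and an $N\le1/\lambda$ such that
\[\|u_N-u(N\lambda)\|_1\ge c\lambda\log(1/\lambda).\]
\end{prop}
\begin{proof}
All implied constants in this proof are absolute.

\emph{Step 1: the network.} Let $M:=10^5$. Let $J\ge2$ be the largest integer for which $\Gamma:=M^{4J}$ satisfies $\lambda\le\Gamma^{-20}$, so that $J$ is comparable to $\log(1/\lambda)$. Put $T:=\lambda\Gamma^{10}$, $\pi_0:=\Gamma^{-5}$ and $a_0:=\Gamma^{-2}$. For $1\le i\le J$ and $0\le j\le2J$, put
\[\pi_i:=\pi_0M^{-4i},\quad z_i:=2^i\lambda,\quad k_i:=\frac1{2z_i},\quad a_j:=a_0M^j,\quad\eta_j:=\pi_0M^{1-2j}.\]
Sums over $i$ run over $1\le i\le J$. We have
\[\sum_i\pi_i\le\pi_0,\qquad\sum_{j\ge0}a_j\le\frac1\Gamma,\qquad z_J\le\frac{\lambda\Gamma}4,\qquad F:=\sum_{j\ge1}a_j\eta_j\le2a_0\pi_0.\]
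The vertices are $\sZ$ of mass $4$, $\sQ$ of mass $1$, $\sP_i$ of mass $\pi_i$ ($1\le i\le J$), and $\sR_j$ of mass $a_j$ ($0\le j\le2J$). The total mass lies between $5$ and $6$. The non-zero conductances are
\[c_{\sQ\sP_i}=\pi_ik_i,\qquad c_{\sZ\sQ}=\tfrac12\Big(1+\sum_i\pi_i\Big),\qquad c_{\sZ\sR_j}=a_j\left(\tfrac12+\eta_j\right)\quad(j\ge1).\]
Let $c_\sZ\le1$ be the total conductance at $\sZ$. The state $u_0$ equals $1$ at $\sZ$, $\frac12-F/a_0$ at $\sR_0$, and $0$ elsewhere.

\emph{Step 2: an approximate solution.} For $0<s\le\lambda$ let $q_i(s):=(1-e^{-sk_i})/s$, and let $q_i(0):=k_i$. For $z,y\ge0$ define
\[\varphi_s(z):=\sum_i\pi_iq_i(s)(z_i-z)_+\le\frac{\pi_0}2,\qquad\Psi(y):=\sum_{j\ge0}a_j\min\{y,\eta_j\}.\]
Note that $a_0y\le\Psi(y)\le y/\Gamma$ for $y\le\pi_0$. Fix $h=\lambda/m$ with $m$ a positive integer, and let $N_h:=T/h\in\mathbb N$. Set $\zeta_0:=0$ and
\[y_n:=\varphi_h(\zeta_n),\qquad d_n:=h\Psi(y_n)\le h\pi_0/\Gamma,\qquad\zeta_{n+1}:=\zeta_n+d_n.\]
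We have $hq_i(h)\le1$ and $q_J(h)\ge k_J/2\ge1/(\lambda\Gamma)$. So if $\zeta_n<z_J$, then
\[\frac h{\lambda\Gamma^9}(z_J-\zeta_n)\le d_n<z_J-\zeta_n.\]
Hence $\zeta_n$ increases and stays below $z_J$, $y_n$ is positive and decreases, and
\be\label{zetaend}
z_J-\zeta_{N_h}\le z_Je^{-\Gamma}\le\lambda/\Gamma.
\ee
Define $\hat u_n=\hat u^h_n$ by
\begin{gather*}
\hat u_n(\sZ):=1,\qquad\hat u_n(\sQ):=\zeta_n,\qquad\hat u_n(\sP_i):=(\zeta_n-z_i)_+,\\
\hat u_n(\sR_j):=h\sum_{l<n}(\eta_j-y_l)_+\quad(j\ge1),
\end{gather*}
and let $\hat u_n(\sR_0)$ be determined by $\overline{\hat u_n}=\overline{u_0}$. Since $(\eta-y)_+=\eta-\min\{y,\eta\}$, this last condition gives
\[\hat u_{n+1}(\sR_0)-\hat u_n(\sR_0)=-h(y_n+F/a_0)+\bigO(\pi_0d_n/a_0).\]
Each value changes by at most $h$ per step. So for $n\le N_h$ we have $\|\hat u_n-u_0\|_\infty\le T\le\Gamma^{-10}$, and $\hat u_n$ takes values in $[0,1]$.

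\emph{Step 3: the residual.} Fix $n<N_h$. For $0\le s\le h$ let $v(s):=\hat u_n+w(s)$, where $w_{\sR_0}:=0$ and
\begin{align*}
w_\sQ(s)&:=\tfrac s2+s\varphi_s(\zeta_n),&w_{\sP_i}(s)&:=\tfrac s2-sq_i(s)(z_i-\zeta_n)_+,\\
w_\sZ(s)&:=-sc_\sZ/4,&w_{\sR_j}(s)&:=s\left(\tfrac12+\eta_j\right)\quad(j\ge1).
\end{align*}
We check that $v$ nearly solves the diffusion equation. Assign to each edge leaving $\sZ$ a flux equal to its conductance, and to the edge from $\sQ$ to $\sP_i$ the flux $\pi_iw_{\sP_i}'$. At every vertex the net assigned inflow is exactly the mass times $w'$. The true flux of $v$ along an edge leaving $\sZ$ is its conductance times $1+\bigO(T)$. The true flux from $\sQ$ to $\sP_i$ is
\[\pi_ik_i\left(z_i-e^{-sk_i}(z_i-\zeta_n)_++s\varphi_s(\zeta_n)\right)=\pi_iw'_{\sP_i}+\bigO(\pi_i\pi_0).\]
Therefore $\|v'+Av\|_1=\bigO(T+\pi_0^2)$. By Duhamel's formula, $\|e^{-hA}\hat u_n-v(h)\|_1=\bigO(h(T+\pi_0^2))$.

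Now take $\hat\nu:=\frac12+y_n-\Psi(y_n)$ and
\begin{gather*}
\hat\beta_\sQ=\hat\beta_{\sR_0}:=0,\qquad\hat\beta_\sZ:=\hat\nu-1+c_\sZ/4<0,\\
\hat\beta_{\sP_i}:=q_i(h)(z_i-\zeta_{n+1})_+,\qquad\hat\beta_{\sR_j}:=(y_n-\eta_j)_+\quad(j\ge1).
\end{gather*}
If $y_n>\eta_j$ then $\hat u_{n+1}(\sR_j)=0$, because $y_l$ decreases. Thus $\hat\beta\in\mathcal B(\hat u_{n+1})$. Up to $\bigO(h(T+\pi_0^2))$ in $L^1$, the residual $r_n$ in \eqref{resid} equals
\[\tilde r:=\hat u_{n+1}-\hat u_n-hu_0-w(h)+h\hat\nu\one-h\hat\beta.\]
Substituting $h\hat\nu=h/2+hy_n-d_n$, we find
\begin{gather*}
\tilde r_\sZ=\tilde r_\sQ=0,\qquad\tilde r_{\sR_j}=-d_n\quad(j\ge1),\qquad\tilde r_{\sR_0}=-d_n+\bigO(\pi_0d_n/a_0),\\
|\tilde r_{\sP_i}|\le3d_n+hy_n\le4d_n/a_0.
\end{gather*}
So $\|\tilde r\|_1=\bigO(d_n/\Gamma)$, and $\sum_{n<N_h}\|r_n\|_1=\bigO(z_J/\Gamma+T^2+T\pi_0^2)=\bigO(\lambda)$. By Lemma \ref{stablem},
\be\label{close}
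\|u^h_{N_h}-\hat u^h_{N_h}\|_1=\bigO(\lambda),\qquad\text{uniformly in }m.
\ee

\emph{Step 4: the final values.} For $0\le j<2J$ and $y>0$ let
\[H_j(y):=\frac1{\Psi(y)}\sum_{l>j}a_l\min\{y,\eta_l\}\in[0,1].\]
This function is non-increasing. Indeed, the part of $\Psi$ with $l\le j$ is linear for $y\le\eta_j$, while the part with $l>j$ is concave, vanishes at $0$, and is constant for $y\ge\eta_j$. By the definition of $\hat u$,
\begin{align*}
\sum_{l>j}a_l\hat u^h_{N_h}(\sR_l)&=T\sum_{l>j}a_l\eta_l-\sum_{n<N_h}d_nH_j(y_n)\\
&=T\sum_{l>j}a_l\eta_l-\int_0^{z_J}H_j(\varphi_h(z))\,dz+\bigO(\lambda/\Gamma).
\end{align*}
Here we used \eqref{zetaend}, and that a Riemann sum of a monotone $[0,1]$-valued function is accurate to within its mesh size. We compare $h=\lambda$ with $h\downarrow0$, noting that $u^h_{N_h}\to u(T)$ by Theorem \ref{L2thm}. Let $N:=T/\lambda$ and
\[I_j:=\int_0^{z_J}\big(H_j(\varphi_\lambda(z))-H_j(\varphi_0(z))\big)\,dz.\]
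Subtracting the above formulae for $j=2i$ and $j=2i+1$ isolates the vertex $\sR_{2i+1}$. So by \eqref{close},
\be\label{Ilower}
\|u_N-u(T)\|_1\ge\frac16\sum_{i=1}^{J-1}|I_{2i}-I_{2i+1}|-\bigO(\lambda).
\ee

\emph{Step 5: the $I_j$ oscillate.} Write $q_i:=q_i(\lambda)$. As $\lambda k_i\le1/4$, we have $\lambda k_i^2/3\le k_i-q_i\le\lambda k_i^2/2$. In particular $\varphi_\lambda\le\varphi_0$, and by Fubini's theorem
\[I_j=\int_0^\infty\mathcal D(y)\,|H_j'(y)|\,dy,\]
where $\mathcal D(y)$ is the length of the interval $\{z\in[0,z_J]\mid\varphi_\lambda(z)<y<\varphi_0(z)\}$. For $z\ge0$ we have $(k_i-q_i)(z_i-z)\le k_i\lambda/4$, and so $\varphi_0(z+\lambda/4)\le\varphi_\lambda(z)$. Hence $\mathcal D\le\lambda/4$ everywhere. We claim further that
\be\label{Dsaw}
\frac{\lambda y}{12\pi_i}\le\mathcal D(y)\le\frac{\lambda y}{\pi_i}\qquad\text{for }\pi_iM^{-3}\le y\le\pi_i/8.
\ee
For such $y$ we have $\varphi_0(z_i)\le\pi_iM^{-4}<y$ and $\varphi_\lambda(z_i/2)\ge7\pi_i/32>y$. So both functions take the value $y$ in $[z_i/2,z_i]$, where they are affine. If $\varphi_0(z)=y$, then
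\[\mathcal D(y)=\frac{\sum_{l\ge i}\pi_l(k_l-q_l)(z_l-z)}{\sum_{l\ge i}\pi_lq_l}.\]
The denominator lies between $\pi_ik_i/2$ and $2\pi_ik_i$. The numerator is at most $\lambda k_iy/2$. Its first term is at least $\frac13\lambda k_i(y-\pi_iM^{-4})\ge\lambda k_iy/6$. This proves \eqref{Dsaw}.

Next, let $y_j^*:=\pi_0M^{-2j}$. On the window $[\eta_{j+1},\eta_j]=[y_j^*/M,My_j^*]$, summing the geometric series gives
\[H_j(y)=\frac1{1+\gamma_jy/y_j^*}\qquad\text{for a constant }\gamma_j\in[\tfrac12,2].\]
Thus the integral of $|H_j'|$ outside the window is at most $4/M$.

For $j=2i$ we have $y^*_j=\pi_i$. On $[\pi_i/16,\pi_i/8]$ we then have $|H_j'|\ge8/(25\pi_i)$ and, by \eqref{Dsaw}, $\mathcal D\ge\lambda/192$. So $I_{2i}\ge\lambda/9600$. For $j=2i+1$ the window is $[\pi_iM^{-3},\pi_iM^{-1}]$, on which $\mathcal D\le\lambda/M$ by \eqref{Dsaw}. So $I_{2i+1}\le\lambda/M+(\lambda/4)(4/M)=2\lambda/M$. Therefore each term of the sum in \eqref{Ilower} is at least $8\cdot10^{-5}\lambda$. The proposition follows once $J$ is large enough.
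\end{proof}

\subsection{The sharp rates}
Fix $r\in[0,1]$ and $K\ge2$, and take the quadratic potential. For $0<L\le\infty$, let $\Err_p(\lambda,L)$ be the supremum of $\|U_n-U(n\lambda)\|_p$ for the mass-conserving scheme. The supremum is over all graphs and all $\varepsilon>0$ with $\varepsilon\|\Delta\|\le L$, all $U_0\in\V_\Sigma$, and all $n\le1/\lambda$. Let $\Err^{\mathrm{free}}(\lambda,L)$ be the corresponding supremum of $\max_{i,k}|(U_n)_{ik}-U_{ik}(n\lambda)|$ for the unconstrained scheme. We write $\asymp$ when the ratio of the two sides is bounded above and below by positive constants.

\begin{thm}\label{mainthm}
Let $0<\lambda\le1/2$ and $0<L\le\infty$. Then\emph{:}
\begin{enumerate}
\item[\emph{(i)}] For every $K$, $\Err_2(\lambda,L)\asymp\min\{\lambda\sqrt{1+L},\sqrt\lambda\}$.
\item[\emph{(ii)}] For every $K$ and $2\le p\le\infty$, $\Err_p(\lambda,\infty)\asymp\lambda^{1/p}$.
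\item[\emph{(iii)}] For $K=2$ and $1<p<2$, $\Err_p(\lambda,\infty)\asymp\lambda^{1/p}$.
\item[\emph{(iv)}] For $K=2$, $\Err_1(\lambda,\infty)\asymp\lambda\log(1/\lambda)$.
\item[\emph{(v)}] For every $K$, $\Err^{\mathrm{free}}(\lambda,L)\asymp\lambda$.
\end{enumerate}
The constants are absolute, except that the upper constant in \emph{(iii)} depends on $p$.
\end{thm}
\begin{proof}
Let $\Lambda:=\min\{1+L,1/\lambda\}$, so that the right hand side of (i) is $\lambda\sqrt\Lambda$. Since $\lambda+\kappa\le2\lambda\Lambda$, the upper bound in (i) is Theorem \ref{L2thm}. That in (ii) follows from $\|E\|_p\le\|E\|_\infty^{1-2/p}\|E\|_2^{2/p}$, as the error $E$ has $\|E\|_\infty\le\sqrt2$. The remaining upper bounds are Theorems \ref{Lpthm} and \ref{freethm}.

For the lower bounds we may use networks, by Lemma \ref{graphlem}. We may also use two classes, since a class of zero mass stays empty in the mass-conserving case. If $\Lambda\ge30$, we apply Proposition \ref{fourprop} with $\ell=\lfloor\Lambda/30\rfloor$, for which $2\ell+1<L$. If $\Lambda<30$, we apply Proposition \ref{trivprop}. In both cases we get $\Err_p(\lambda,L)\ge c\lambda\Lambda^{1-1/p}$ with $c>0$ absolute. This proves (i)--(iii). Claim (iv) follows from Proposition \ref{logprop} for $\lambda\le\lambda_0$, and from Proposition \ref{trivprop} otherwise. Finally, the solutions in Proposition \ref{trivprop} also solve the unconstrained $K$-class problem: in \eqref{normal} take $a_i=1/2$, $\beta_{i1}=\beta_{i2}=0$, and $\beta_{ik}=1/2$ for $k\ge3$. This gives (v).
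\end{proof}

\begin{nb}
The theorem remains true if $n\le1/\lambda$ is replaced by $n\le T/\lambda$ for any fixed $T\ge1$, with upper constants that also depend on $T$.
\end{nb}

\section{Conclusion}
We have replaced the qualitative convergence theorem of \cite{BvG} by an error estimate which holds for any graph, any initial state and any number of classes. In the $L^2$ norm it is optimal for all $\tau\le\varepsilon/2$ and all values of $\varepsilon\|\Delta\|$. The scheme is of first order on each graph, but its worst-case error grows like $\sqrt{\varepsilon\|\Delta\|}$ until $\tau\|\Delta\|$ is of order one. Mass conservation rules out a graph-uniform first order bound in every $L^p$, whereas without it such a bound holds even in the maximum norm.

Two matters are not settled here. For $K\ge3$ and $1\le p<2$, our results place the graph-uniform rate between the two-class rate and $\sqrt\lambda$, but do not identify it. We also make no claim that the dependence of our bounds on the time horizon is optimal.

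\end{document}
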